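# A short proof of weak subconvexity without a Ramanujan hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the weak subconvexity theorem of Soundararajan and Thorner, and of the two theorems from which they deduce it. The hypotheses are unchanged and the exponents are slightly better. The three circles theorem replaces Turán's power sum method, and Euler's product for the sine replaces Jensen's formula on a strip.

## 1. Introduction

Write $s=\sigma+it$. The class $\mathcal S(m)$ of Soundararajan and Thorner [ST] consists of the functions $L(s)$ with the following properties.

**(A1)** For $\sigma>1$, $L$ is given by an absolutely convergent Dirichlet series and Euler product
$$L(s)=\prod_p\prod_{j=1}^m(1-\alpha_j(p)p^{-s})^{-1}.$$
We write $-\frac{L'}{L}(s)=\sum_n c_nn^{-s}$.

**(A2)** There are $q\ge1$, $\mu_j\in\mathbb C$ and an integer $0\le r\le m$ such that, with
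$$G(s)=(s(1-s))^r q^{s/2}\pi^{-ms/2}\prod_{j=1}^m\Gamma\Big(\frac{s+\mu_j}2\Big),$$
the function $\xi=GL$ is entire of order 1 and nonzero at $0$ and $1$. It satisfies $\xi(s)=\kappa\,\overline{\xi(1-\bar s)}$ with $|\kappa|=1$. The analytic conductor is $C=q\prod_j(1+|\mu_j|)$.

**(A3)** $|\alpha_j(p)|\le p^{1-1/m}$ and $\operatorname{Re}\mu_j\ge-1+1/m$.

**(A4)** For all $\eta>0$,
$$\sum_n|c_n|n^{-1-\eta}\le m/\eta+m\log C+O(m^2).$$

**(A5)** For $T\ge1$ and $x\gg_m(CT)^{144m^3}$,
$$\sum_{x<n\le xe^{1/T}}|c_n|\ll_m x/T.$$

Let $N(\sigma,T)$ count, with multiplicity, the zeros $\beta+i\gamma$ of $L$ with $\beta>\sigma$ and $|\gamma|\le T$. Our implied constants may depend on those in (A4) and (A5).

**Theorem.** *Let $L\in\mathcal S(m)$.*

*(a) For $T\ge1$ and $\frac12\le\sigma\le1$,*
$$N(\sigma,T)\ll_m(CT)^{8000m^3(1-\sigma)}.$$

*(b) For $0\le\delta<\frac12$,*
$$\log|L(\tfrac12)|\le(\tfrac14-10^{-9}\delta)\log C+10^{-7}\delta\,N(1-\delta,6)+2\log|L(\tfrac32)|+O(m^2).$$

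*(c) (Weak subconvexity.)*
$$|L(\tfrac12)|\ll_m|L(\tfrac32)|^2\,\frac{C^{1/4}}{(\log 3C)^{1/(10^{13}m^3)}}.$$

### Previous results

Parts (a), (b) and (c) are Theorem 1.2, Theorem 1.1 and Corollary 1.3 of [ST]. There the constants are $10^7$ in place of $8000$ and $10^{17}$ in place of $10^{13}$.

Earlier, Heath-Brown [HB] proved a sharp convexity bound and noted that it can be tight only if the low zeros lie near the edges of the critical strip. Soundararajan [S] saved $(\log C)^{1-\varepsilon}$ under a weak Ramanujan hypothesis. Wattanawanichkul [W] refined that bound for Rankin–Selberg $L$-functions in which one factor satisfies the Ramanujan conjecture.

For the full class $\mathcal S(m)$, the proof in [ST] is the simplest I know of. Its power sum method for detecting zeros is also used in later work such as [BTZ] and [T].

### What is new

We keep the plan of [ST], deducing (c) from (a) and (b), but replace the main argument in each half.

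* **Part (a).** In [ST] one differentiates $L'/L$ a large number $k$ of times, separates near zeros from far ones, and selects $k$ by the Sós–Turán power sum theorem [SóT]. One then localizes the weights $(\log n)^k/k!$, sums by parts, and applies Gallagher's lemma [G]. Here we just remove the first $X$ terms from the Dirichlet series of $L'/L$. The remainder still has a pole at every zero, so by the three circles theorem it cannot be very small nearby. We compare this with its mean square.

* **Part (b).** In [ST], following [HB], one uses Jensen's formula for the critical strip and evaluates integrals of $\log|L|$ along its edges by a limiting argument. Here we sum third differences of $\log|\xi|$ at half-integers. No boundary values or growth estimates in the strip are needed.

We use only textbook analysis, and no lemma of [ST]. The fact that automorphic and Rankin–Selberg $L$-functions satisfy (A1)–(A5) is a separate result [ST, Section 2]. We neither use nor reprove it, and it combines with the Theorem exactly as before.

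Some of the ideas are old. Detecting zeros by sums over large primes goes back to Linnik [L], whose work also used convexity theorems for analytic functions. Our Fejér kernel estimate is the computation behind Gallagher's lemma. Passing to $g(z)g(-z)$ is a classical device for minimum modulus estimates. The count of low zeros in Section 5 is a variant of the one in [ST].

## 2. Standard facts

From now on $\rho=\beta+i\gamma$ runs over the zeros of $\xi$, with multiplicity. By (A1) and (A2) they lie in $0\le\beta\le1$ and are symmetric under $\rho\mapsto1-\bar\rho$. In $\sigma>\frac12$, the zeros of $L$ are the zeros of $\xi$ together with at most $m$ poles of $G$.

Hadamard's factorization theorem gives $\sum_\rho|\rho|^{-2}<\infty$ and
$$\xi(s)=e^{b_0+b_1s}\prod_\rho\Big(1-\frac s\rho\Big)e^{s/\rho},\qquad \operatorname{Re}\frac{\xi'}{\xi}(s)=\sum_\rho\operatorname{Re}\frac1{s-\rho}.\tag{1}$$
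For the second formula, note that its two sides differ by a constant, and both change sign under $s\mapsto1-\bar s$.

Stirling's formula gives $\frac{\Gamma'}{\Gamma}(w)=\log(1+|w|)+O(1+1/\operatorname{Re}w)$ for $\operatorname{Re}w>0$. Hence, by (A3), for $1-\frac1{2m}\le\sigma\le5$,
$$\frac{G'}{G}(s)=\frac r{s-1}+\frac12\log\Big(q\prod_j(1+|\mu_j+it|)\Big)+O(m^2).\tag{2}$$
The quantity inside the logarithm lies between $1$ and $C(1+|t|)^m$, and equals $C$ when $t=0$.

## 3. Detecting a zero

The following lemma says that a logarithmic derivative with a pole nearby cannot be approximated too well by a bounded holomorphic function.

**Lemma 1.** *Let $z_1,z_2,\dots$ be complex numbers with $|z_j|\ge1$, $|z_1|\le2$ and $\sum_j|z_j|^{-2}\le K$. Put $g(z)=\prod_j(1-z/z_j)e^{z/z_j}$. If $A$ is holomorphic and $|A|\le M$ on $|z|\le18$, then*
$$\max_{|z|\le1/2}\Big|\frac{g'}{g}(z)+A(z)\Big|\ge\frac{e^{-300K}}{9(1+M)}.$$

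*Proof.* Since $|1-w|^2\le\exp(-2\operatorname{Re}w+|w|^2)$, we have
$$|g(z)|\le e^{K|z|^2/2}.\tag{3}$$

We first find a circle on which $g$ is not too small. For every $a>0$,
$$\int_2^3\log|1-a^2R^2|\,dR\ge-50a^2.$$
Indeed, if $a\le\frac14$, the integrand is at least $-2a^2R^2\ge-18a^2$. If $a>\frac14$, then $|1-a^2R^2|\ge\frac14|R-1/a|$, so the integral is at least
$$\int_{-1/2}^{1/2}\log\frac{|y|}4\,dy=-1-\log8>-\frac{50}{16}.$$
Take $a=1/|z_j|$ and sum over $j$. This shows that for some $R\in(2,3)$, on the whole circle $|z|=R$,
$$|g(z)g(-z)|\ge\prod_j\Big|1-\frac{R^2}{|z_j|^2}\Big|\ge e^{-50K}.$$
By (3), $|g|\ge e^{-55K}$ on this circle.

Now let $h=g'+Ag$, which is holomorphic on $|z|\le18$, and let $H(y)=\max_{|z|\le y}|h(z)|$. The circle encloses $z_1$, and $A$ integrates to zero around it. So the argument principle gives
$$1\le\frac1{2\pi i}\oint_{|z|=R}\frac{h(z)}{g(z)}\,dz\le3e^{55K}H(3).$$
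By (3) and Cauchy's estimate on discs of radius 1, we have $H(18)\le(1+M)e^{181K}$. Since $3$ is the geometric mean of $\frac12$ and $18$, the three circles theorem gives
$$\tfrac19e^{-110K}\le H(3)^2\le H(\tfrac12)H(18)\le(1+M)e^{181K}H(\tfrac12).$$
Finally, $H(\frac12)\le e^{K}\max_{|z|\le1/2}|g'/g+A|$ by (3). ∎

## 4. Proof of (a)

Multiplying $T$ by a constant depending on $m$ changes only the implied constant in (a). So we may assume that $T$ is large in terms of $m$. Put $\mathcal L=\log(CT)$, take $1/\mathcal L\le\eta\le1/(40m)$, and set
$$K=4m\eta\mathcal L,\qquad X=(CT)^{145m^3},\qquad E(s)=\frac{L'}{L}(s)+\sum_{n\le X}\frac{c_n}{n^s}.$$

For $|t|\le2T$, (A4) and (2) give
$$\Big|\frac{\xi'}{\xi}(1+\eta+it)\Big|\le\frac{2m}\eta+\frac{3m}2\mathcal L+O(m^2)\le\frac K\eta.\tag{4}$$
Since $1+\eta-\beta\ge\eta$, it follows from (1) that
$$\sum_\rho\frac{\eta^2}{|1+\eta+it-\rho|^2}\le K\qquad(|t|\le2T).\tag{5}$$
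In particular,
$$\#\{\rho:\ \beta>1-\eta,\ |\gamma-t|\le19\eta\}\ll K\qquad(|t|\le2T).\tag{6}$$

**$E$ is small in mean square.** Let $\sigma\ge1+\eta/4$, so that $E(s)=-\sum_{n>X}c_nn^{-s}$. The Fejér kernel satisfies
$$\int_{\mathbb R}\Big(\frac{\sin(t/2T)}{t/2T}\Big)^2e^{ity}\,dt=2\pi T\max(0,1-T|y|),$$
and it is $\gg1$ for $|t|\le2T$. Insert it and expand the square to get
$$\int_{-2T}^{2T}|E(\sigma+it)|^2\,dt\ll T\sum_{n>X}\frac{|c_n|}{n^\sigma}\sum_{n\le k<ne^{1/T}}\frac{|c_k|}{k}\ll_m\sum_n\frac{|c_n|}{n^\sigma}\ll_m\mathcal L.\tag{7}$$
Here we used (A5) with $x$ slightly smaller than $n$, and then (A4).

**$E$ is not too small near a zero.** Let $\rho_0=\beta_0+i\gamma_0$ be a zero with $\beta_0>1-\eta$ and $19\eta\le|\gamma_0|\le T$. Put $s_0=1+\eta+i\gamma_0$. By (5), the numbers $z_\rho=(\rho-s_0)/\eta$ satisfy the hypotheses of Lemma 1, with $z_1=z_{\rho_0}$.

Write $s=s_0+\eta z$. By (1), the corresponding function $g$ satisfies
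$$\frac{g'}g(z)=\eta\sum_\rho\Big(\frac1{s-\rho}-\frac1{s_0-\rho}\Big)=\eta\Big(\frac{\xi'}\xi(s)-\frac{\xi'}\xi(s_0)\Big).$$
Thus $\eta E(s)=\frac{g'}{g}(z)+A(z)$, where
$$A(z)=\eta\Big(\frac{\xi'}\xi(s_0)-\frac{G'}G(s)+\sum_{n\le X}\frac{c_n}{n^s}\Big).$$

For $|z|\le18$ we have $\sigma\ge1-17\eta>1-\frac1{2m}$ and $\eta\le|t|\le2T$. Also $|n^{-s}|\le X^{18\eta}n^{-1-\eta}$ for $n\le X$. So $A$ is holomorphic there, and (4), (2) and (A4) give $|A|\ll_mKX^{18\eta}$.

Lemma 1 now provides a point $s_1$ with $|s_1-s_0|\le\eta/2$ and
$$\eta|E(s_1)|\gg_mK^{-1}e^{-300K}X^{-18\eta}.$$
The average of $|E|^2$ over the disc $|s-s_1|\le\eta/4$ is at least $|E(s_1)|^2$. Hence
$$\iint_{|s-s_0|\le3\eta/4}|E(s)|^2\,d\sigma\,dt\gg_mK^{-2}e^{-600K}X^{-36\eta}.\tag{8}$$

**Comparison.** As $\rho_0$ varies, the discs in (8) lie in the rectangle $1+\eta/4\le\sigma\le1+2\eta$, $|t|\le2T$. By (6), each point lies in $O(K)$ of them. By (7), the integral of $|E|^2$ over the rectangle is $O_m(K)$. We have left out only $O(K)$ zeros with $|\gamma|<19\eta$ and at most $m$ poles of $G$. Summing (8) over $\rho_0$ therefore gives
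$$N(1-\eta,T)\ll_mK^4e^{600K}X^{36\eta}\ll(CT)^{(2404m+5220m^3)\eta}.$$
This proves (a) for $1/\mathcal L\le1-\sigma\le1/(40m)$.

If $1-\sigma<1/\mathcal L$, then $N(\sigma,T)\le N(1-1/\mathcal L,T)\ll_m1$.

If $1-\sigma>1/(40m)$, use (5) with $\eta=1/(40m)$. It shows that each unit interval in $[-T,T]$ contains $O_m(\mathcal L)$ ordinates $\gamma$. So $N(\sigma,T)\ll_mT\mathcal L\le(CT)^2$, which suffices. ∎

## 5. Proof of (b)

We may assume that $L(\frac12)\ne0$, and hence that $\xi(\frac12)\ne0$. For real $x$ put $u(x)=\log|\xi(x)|$. Then $u(1-x)=u(x)$, and $u$ is finite on $\frac12+\mathbb Z$.

By (A3), $|c_n|\le mn\log n$. So $\log L(x)$ and its first three derivatives are $O(m2^{-x})$ for $x\ge\frac52$. Combining this with (2) and the formula $(\Gamma'/\Gamma)'(w)=\sum_{k\ge0}(w+k)^{-2}$, we get
$$u'(x)=\tfrac12\log C+O(m^2)\quad(\tfrac52\le x\le5),\qquad u''(x)\ll\frac mx,\quad u'''(x)\ll\frac m{x^2}\quad(x\ge\tfrac52).\tag{9}$$

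**Lemma 2.** *We have*
$$u(\tfrac12)-2u(\tfrac32)+u(\tfrac52)=\tfrac14\log C+\sum_\rho\log\big|\tan\tfrac\pi2(\rho-\tfrac12)\big|+O(m^2).$$

*Proof.* Consider the third difference
$$\Delta f(x)=f(x+2)-3f(x+1)+3f(x)-f(x-1).$$
It kills linear functions, and $|\Delta f(x)|\le\max_{[x-1,x+2]}|f'''|$ for smooth $f$. We compute
$$S=\sum_{x\in\frac12+2\mathbb Z}\Delta u(x)$$
in two ways.

First, (1) gives $\Delta u=\sum_\rho\Delta\ell_\rho$, where $\ell_\rho(x)=\log|x-\rho|$. Apart from the finitely many pairs $(x,\rho)$ with $|x-\rho|<3$, we have $\Delta\ell_\rho(x)\ll|x-\rho|^{-3}$. These bounds sum over $x$ to $O(1/(1+\gamma^2))$. So the double sum converges absolutely, and we may sum over $x$ first. With $w=\frac12-\rho$, Euler's product for the sine gives
$$\prod_{j\in\mathbb Z}\frac{(w+2j+2)(w+2j)^3}{(w+2j+1)^3(w+2j-1)}=\frac{\sin\frac{\pi(w+2)}2\,\sin^3\frac{\pi w}2}{\sin^3\frac{\pi(w+1)}2\,\sin\frac{\pi(w-1)}2}=\tan^4\frac{\pi w}2.$$
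Therefore $S=4\sum_\rho\log|\tan\frac\pi2(\rho-\frac12)|$.

Second, $u(1-x)=u(x)$ implies $\Delta u(-x)=-\Delta u(x)$. Thus
$$S=\Delta u(\tfrac12)-\Delta u(\tfrac32)+\Delta u(\tfrac52)-\Delta u(\tfrac72)+\cdots.$$
By (9), the terms from the fourth onward contribute $O(m)$. Expand the first three, using $u(-\frac12)=u(\frac32)$:
$$S=4u(\tfrac12)-8u(\tfrac32)+7u(\tfrac52)-4u(\tfrac72)+u(\tfrac92)+O(m).$$
By the estimate for $u'$ in (9),
$$7u(\tfrac52)-4u(\tfrac72)+u(\tfrac92)=4u(\tfrac52)-\log C+O(m^2).$$
Comparing the two expressions for $S$ proves the lemma. ∎

**Removing the gamma factors.** Put $w_j=\frac14+\frac12\mu_j$, so that $\operatorname{Re}w_j>-\frac14$. Then
$$\Big|\frac{G(\frac32)^2}{G(\frac12)G(\frac52)}\Big|=\Big(\frac35\Big)^r\prod_j\Big|\frac{\Gamma(w_j+\frac12)^2}{\Gamma(w_j)\Gamma(w_j+1)}\Big|\le e^{O(m)},$$
because the gamma quotient is continuous on $\operatorname{Re}w\ge-\frac14$ and tends to 1 at infinity. Also $\log|L(\frac52)|=O(m)$, and
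$$\log\big|\tan\tfrac\pi2(\rho-\tfrac12)\big|=\frac12\log\frac{\cosh\pi\gamma-\sin\pi\beta}{\cosh\pi\gamma+\sin\pi\beta}\le-\frac{\sin\pi\beta}{\cosh\pi\gamma}.$$
So Lemma 2 gives
$$\log|L(\tfrac12)|\le\tfrac14\log C+2\log|L(\tfrac32)|-\sum_\rho\frac{\sin\pi\beta}{\cosh\pi\gamma}+O(m^2).\tag{10}$$

**Counting low zeros.** Write $a=3-\beta\in[2,3]$. By (9) and (1),
$$\tfrac12\log C+O(m^2)=u'(3)-5u''(3)=\sum_\rho\frac{a^2(a+5)-(5-a)\gamma^2}{(a^2+\gamma^2)^2}.$$
The numerator is at most $72-2\gamma^2$, so the terms with $|\gamma|>6$ are negative. Every term is at most $(a+5)/a^2<2$. Hence at least $\frac14\log C-O(m^2)$ zeros have $|\gamma|\le6$.

By symmetry, all but at most $2N(1-\delta,6)$ of these satisfy $\delta\le\beta\le1-\delta$. Each such zero contributes at least $2\delta/\cosh6\pi\ge2\cdot10^{-8}\delta$ to the sum in (10), and all other terms of that sum are nonnegative. The sum is therefore at least
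$$2\cdot10^{-8}\delta\,\big(\tfrac14\log C-2N(1-\delta,6)\big)-O(m^2).$$
Inserting this in (10) gives (b). ∎

## 6. Proof of (c)

Take
$$\delta=\frac{\log\log3C}{10^4m^3\log3C}.$$
By (a), $N(1-\delta,6)\ll_m(\log3C)^{4/5}$, so $\delta N(1-\delta,6)\ll_m1$. Then (b) gives
$$\log|L(\tfrac12)|\le\tfrac14\log C-\frac{\log\log3C}{10^{13}m^3}+2\log|L(\tfrac32)|+O_m(1),$$
which is (c). ∎
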